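\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Symmetries of All Massive Carroll Superparticles}

\vspace{25pt}
\underline{ABSTRACT}
\end{center}

We determine the elementary massive superparticles in flat and AdS Carroll superspace, and their symmetries, in any dimension $D\geq3$ and for any number of supersymmetries and central charges. We make no ansatz for the brackets of the supercharges and only require the fermionic kinetic term to be free of ghosts. In the flat case this forces the supercharges to close on the energy and the central charges. Magnetic Carroll supersymmetry is thereby excluded, for massive particles and for any unitary representation with non-zero energy. In the AdS case the same condition selects the Poincar\'e superalgebras.

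An explicit, globally invertible redefinition maps each of these superparticles to one flat model, labelled by its spin and by the number $n$ of physical fermions. For vanishing spin the conserved charges form the Poisson superalgebra of $\mathbb R^{2(D-1)|n}$. It contains the $z=0$ Lifshitz Carroll superalgebra at every value of the AdS radius. A massive superparticle is never BPS in flat space, and it is BPS in AdS precisely when a bound on the central charges is saturated.

At zero energy we construct a flat superparticle that is ghost-free, moves and is half-BPS. Finally, we show that minimal coupling to background gauge fields, subject to a torsion constraint and a rank condition, leaves the massive superparticle locally free.

\newpage
\tableofcontents

\section{Introduction}

The Carroll algebra is the contraction of the Poincar\'e algebra in which the speed of light goes to zero \cite{LL}. The same contraction of the anti-de Sitter algebra gives the AdS Carroll algebra \cite{BLL}. The elementary bosonic particles of flat Carroll space are well understood \cite{DGHZ,BGL,FPP}. Those with non-zero energy, called massive, stay at rest and have an infinite-dimensional symmetry. Those with zero energy can move \cite{deBoer,FPP}.

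Carroll superparticles were constructed by Bergshoeff, Gomis and Parra \cite{BGP}. They studied an $\mathcal N=1$ model in flat and AdS Carroll superspace and three $\mathcal N=2$ models in three dimensions. They obtained an infinite-dimensional algebra of point symmetries, in which they found a Lifshitz dilatation with exponent $z=0$ only in the flat limit. They showed that the kappa-symmetric flat $\mathcal N=2$ superparticle reduces to the $\mathcal N=1$ one and is not BPS. The coupling to gauge fields was left as an open problem.

Many more Carroll superalgebras have been found since. The $\mathcal N=1$ algebras in four dimensions were classified in \cite{FG}. Further families were obtained in \cite{ZC}, with supercharges of arbitrary half-integer spin and in indecomposable representations of the boosts. That work assumes that the supercharges commute with the translations and close on them, and it leaves aside general extended supersymmetry and central charges. There are in particular `magnetic' algebras, in which a supercharge squares to the spatial momentum \cite{ZC,Zorba,Bulunur}. Carroll supergravities now exist in three and four dimensions \cite{Ravera,Henneaux}. One would like to know which of these algebras admit a superparticle, and which of the conclusions of \cite{BGP} are general. We answer both questions completely for massive particles. Table~\ref{tab} summarizes the outcome.

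\begin{table}[ht]
\begin{center}
{\small
\begin{tabular}{|l|c|c|c|}
\hline
ghost-free superparticle & $\{Q,Q\}$ closes on & moves & BPS\\
\hline
flat, massive (all cases) & $H,\ Z$ & no & never\\
AdS, massive (all cases) & $H,\ K_a,\ Z$ & no & iff the bound is saturated\\
flat, zero energy (example) & $H,\ P_a,\ Z$ & yes & half-BPS\\
\hline
\end{tabular}}
\end{center}
\caption{\sl Carroll superparticles in $D\geq3$ dimensions. The generators $H,P_a,K_a,Z$ are the energy, the momenta, the boosts and the central charges.}\label{tab}
\end{table}

In the first part of the paper we start from an arbitrary finite-dimensional supersymmetric extension of the flat or AdS Carroll algebra. We show that the existence of a single ghost-free massive superparticle fixes the algebra, up to generators that act trivially on the particle. In the flat case this also gives a Carroll analogue of the Haag--\L opusza\'nski--Sohnius theorem \cite{HLS}, valid in any unitary representation with non-zero energy.

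In the second part we show that all the resulting superparticles are described by the same Lagrangian,
\begin{equation}\label{intro}
L=M\dot T+p_a\dot x^a-\tfrac12\,\psi^i\dot\psi^i\,,\qquad i=1,\dots,n\,,
\end{equation}
plus a decoupled spin term. The AdS radius disappears, and the central charges only determine $n$. This allows us to find all Noether symmetries, and not only the point symmetries. Contrary to the conclusion of \cite{BGP}, the $z=0$ Lifshitz symmetry is present in the curved case as well. The absence of BPS particles, on the other hand, is a general property of massive particles in flat Carroll space. It fails both in AdS and at zero energy. Lastly, we extend \eqref{intro} to curved backgrounds.

Several ingredients are known. The AdS Carroll algebra is isomorphic to the Poincar\'e algebra \cite{BLL}, and the $\mathcal N=1$, $D=4$ version of this isomorphism was pointed out in \cite{FG}. Under it, our AdS models become the relativistic massive superparticles of \cite{Casalbuoni,BS,AL}, and $p_a$ plays the role of the position variable of \cite{NW,BS}. Coordinates that straighten the Carroll vector field of bosonic AdS Carroll space are used, for instance, in \cite{HNPS}. Our positivity argument is in the spirit of the invariant cones of \cite{NS}, and our treatment of the spin of the AdS supercharges adapts that of \cite{HLS}.

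Section 2 deals with the superalgebras and section 3 with the massive superparticle and its symmetries. Zero energy is the subject of section 4 and background fields that of section 5. We close with a discussion in section 6. An appendix contains a normal form used in section 5.

\section{The Carroll Superalgebras}

\subsection{The Flat and AdS Carroll Algebras}

Let $d=D-1\geq2$ and $a=1,\dots,d$. Besides the $\mathfrak{so}(d)$ relations of the rotations $J_{ab}$, the Carroll algebra $\fc$ has the non-zero commutators
\begin{equation}\label{bos}
\begin{gathered}
{}[J_{ab},P_c]=\delta_{bc}P_a-\delta_{ac}P_b\,,\qquad [J_{ab},K_c]=\delta_{bc}K_a-\delta_{ac}K_b\,,\\
[P_a,K_b]=\delta_{ab}H\,,\qquad [P_a,H]=\frac1{R^2}K_a\,,\qquad [P_a,P_b]=\frac1{R^2}J_{ab}\,.
\end{gathered}
\end{equation}
The flat case is $R=\infty$. Our $H$ is half of the one in \cite{BGP}. The generators $H,K_a$ span an abelian ideal $W$. The generators $J_{ab},P_a$ span a subalgebra $\mathfrak l$, which is $\mathfrak{iso}(d)$ in the flat case and $\mathfrak{so}(d,1)$ in the AdS case.

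By a Carroll superalgebra we mean any finite-dimensional real Lie superalgebra $\fs=\fs_0\oplus\fs_1$ such that
\begin{itemize}
\item $\fs_0=\fc\oplus\fz$, where $\fz$ is a possibly trivial space of central charges;
\item a rotation by $2\pi$ acts as $-1$ on the space $\fs_1$ of supercharges.
\end{itemize}
The number of supercharges, their spin, and the brackets $[\fc,\fs_1]$ and $\{\fs_1,\fs_1\}$ are otherwise arbitrary. For anticommuting parameters we use $[\theta^\alpha Q_\alpha,\theta'^\beta Q_\beta]=\theta^\alpha\theta'^\beta\{Q_\alpha,Q_\beta\}$.

\subsection{Non-Linear Realizations}

An elementary superparticle is specified by a linear functional $\mu$ on $\fs_0$, extended by zero to $\fs_1$. Its action is
\begin{equation}\label{action}
S=\int d\tau\;\mu(g^{-1}\dot g)\,,
\end{equation}
where $g(\tau)$ takes values in the simply connected supergroup of $\fs$. When $\mu$ is rotation invariant, this is the pull-back of the rotation-invariant Maurer--Cartan forms used in \cite{BGP}. Multiplying $g$ from the right by a constant shows that the model depends only on the orbit $\mathcal O$ of $\mu$ under the bosonic group.

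Writing $g=g_0e^{\theta^\alpha Q_\alpha}$, the fermionic kinetic term is $-\frac12B_\mu(\theta,\dot\theta)$, where
\begin{equation}
B_\mu(Q,Q')=\mu(\{Q,Q'\})\,.
\end{equation}
We call the superparticle \emph{ghost-free} if $B_\mu$ is positive semi-definite. The overall sign is a convention, since all anticommutators can be reversed at once. For $\nu=\mu\circ\Ad_{g_0}$ we have $B_\nu(Q,Q)=B_\mu(\Ad_{g_0}Q,\Ad_{g_0}Q)$. A ghost-free superparticle therefore obeys
\begin{equation}\label{pos}
\nu(\{Q,Q\})\geq0\qquad\text{for all }\nu\in\mathcal O\,,\ Q\in\fs_1\,.
\end{equation}

We call the superparticle \emph{massive} if the invariant
\begin{equation}\label{shell}
M^2=\mu(H)^2-\frac1{R^2}\sum_a\mu(K_a)^2
\end{equation}
is positive. Since $(H,K_a)\to-(H,K_a)$ is an automorphism of $\fc$, we may assume $\mu(H)>0$. A translation followed by a boost brings $\mu$ to the form
\begin{equation}\label{rest}
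\mu(H)=M>0\,,\qquad \mu(K_a)=\mu(P_a)=0\,.
\end{equation}
The components $\mu(J_{ab})$ that remain are the spin. As $\nu$ runs over $\mathcal O$, the vector $(\nu(H),\nu(K_a))$ covers one sheet of \eqref{shell}. This is a hyperplane in the flat case and a hyperboloid in the AdS case. In both cases these vectors span the dual of $W$.

If $I$ is an ideal of $\fs$ on which $\mu$ vanishes, then \eqref{action} depends only on the image of $g$ in the quotient group. The coordinates along $I$ are pure gauge, and the Noether charges of $I$ vanish identically. We are thus free to replace $\fs$ by $\fs/I$.

\subsection{The Positivity Condition}

For the rest of this section the superparticle is massive and ghost-free. Let $X=\{Q,Q\}$ and let $X_{\mathfrak l}$ be its component in $\mathfrak l$. For $w\in W$ we have $\Ad_{e^w}X=X+[w,X_{\mathfrak l}]$, because $W$ is an abelian ideal. Hence \eqref{pos} gives
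\begin{equation}
\nu(X)+\nu([w,X_{\mathfrak l}])\geq0\qquad\text{for all }w\in W\,,\ \nu\in\mathcal O\,.
\end{equation}
The second term is linear in $w$, so it must vanish. The $\nu$ span the dual of $W$, and therefore $[w,X_{\mathfrak l}]=0$. By \eqref{bos}, no non-zero element of $\mathfrak l$ commutes with all the $K_a$. Thus $X_{\mathfrak l}=0$, and by polarization
\begin{equation}\label{step1}
\{\fs_1,\fs_1\}\subset W\oplus\fz\,.
\end{equation}

Next, let $\fn\subset\fs_1$ be the intersection of the kernels of all the $B_\nu$, $\nu\in\mathcal O$. It is invariant under $\fs_0$. Suppose that $Y\in\fc$ commutes with $\{\fs_1,\fs_1\}$ and acts nilpotently on $\fs_1$. The Jacobi identity gives
\begin{equation}
B_\nu([Y,Q],Q')+B_\nu(Q,[Y,Q'])=0\,.
\end{equation}
So $Y$ preserves $\ker B_\nu$ and acts antisymmetrically on the Euclidean space $\fs_1/\ker B_\nu$. A real antisymmetric nilpotent matrix is zero, and we obtain
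\begin{equation}\label{step2}
[Y,\fs_1]\subset\fn\,.
\end{equation}
To apply this we use a standard theorem: if $\mathfrak r$ is the solvable radical of a Lie algebra $\fc$, then $[\fc,\mathfrak r]$ acts nilpotently in every finite-dimensional representation (\cite{Bourbaki}, Ch.~I, \S5.3). From \eqref{bos}, $[\fc,\mathfrak r]$ contains $W$, and in the flat case it also contains $P_a$. Together with \eqref{step1}, this shows that \eqref{step2} holds for $Y=H$ and $Y=K_a$.

\subsection{The Flat Case}\label{flatalg}

By \eqref{step1} we can write $\{Q,Q\}=\alpha H+\beta^aK_a+Z$ with $Z\in\fz$. Along $\mathcal O$ the $\nu(K_a)$ take all real values, while $\nu(H)$ and $\nu(Z)$ stay fixed. Condition \eqref{pos} then requires $\beta^a=0$, so that
\begin{equation}\label{electric}
\{\fs_1,\fs_1\}\subset\mathbb RH\oplus\fz\,.
\end{equation}
The right-hand side is central in $\fs_0$. Hence all the $B_\nu$ equal $B_\mu$, we have $\fn=\ker B_\mu$, and \eqref{step2} holds for $Y=P_a$ too.

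Let $I_0$ be the kernel of $\mu$ in $\mathbb RH\oplus\fz$. We have $[\fs_0,I_0]=0$, $[\fs,\fn]\subset\fn\oplus I_0$ and $[I_0,\fs_1]\subset\fn$, so $I=I_0\oplus\fn$ is an ideal. In the quotient each central charge is a multiple of $H$, and $B_\mu$ is positive definite. This proves the following.

\medskip\noindent
\emph{A flat Carroll superalgebra with a ghost-free massive superparticle satisfies \eqref{electric}. Modulo an ideal that acts trivially on the particle, the only non-zero brackets of its supercharges are}
\begin{equation}\label{flat}
[J_{ab},Q(\epsilon)]=Q(\sigma_{ab}\epsilon)\,,\qquad\{Q(\epsilon),Q(\eta)\}=(\epsilon\cdot\eta)\,H\,.
\end{equation}
\emph{Here $\epsilon,\eta\in\mathbb R^n$, $n=\mathrm{rank}\,B_\mu$, and $\sigma_{ab}$ is an orthogonal representation of $\mathfrak{so}(d)$.}
\medskip

The argument is not restricted to particles. Let $\fs$ be represented by hermitian operators on a common invariant domain with a positive-definite inner product, and assume $\hat H\neq0$. Choose a state $\Psi$ with $\langle\Psi|\hat H|\Psi\rangle\neq0$ and set $\mu(X)=\langle\Psi|\hat X|\Psi\rangle$. This $\mu$ is massive. It is also ghost-free, since $B_\mu(Q,Q)=2\|\hat Q\Psi\|^2$. So \eqref{electric} holds, and by \eqref{step2} the commutators of $\hat H,\hat P_a,\hat K_a$ with any supercharge annihilate $\Psi$. Such states span the domain, because $\Psi+s\Phi$ is one of them for any $\Phi$ and small $s$. We conclude:

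\medskip\noindent
\emph{If a flat Carroll superalgebra has a unitary representation with $\hat H\neq0$, then its supercharges close on $H$ and the central charges, and in that representation they commute with $\hat H$, $\hat P_a$ and $\hat K_a$.}
\medskip

In particular, no algebra with $P_a$, $K_a$ or $J_{ab}$ in $\{Q,Q\}$ has such a representation, whatever central charges are added to it.

\subsection{The AdS Case}\label{adsalg}

Now let $I_0$ be the kernel of $\mu$ in $\fz$. An element of $\{\fn,\fs_1\}$ lies in $W\oplus\fz$ and is annihilated by all $\nu\in\mathcal O$. The hyperboloid \eqref{shell} is not contained in any affine hyperplane, so this element lies in $I_0$. Therefore $I=I_0\oplus\fn$ is again an ideal, and we pass to the quotient. There $H$ and $K_a$ commute with the supercharges. At most one central charge $Z$ is left, which we normalize by $\mu(Z)=M$. Moreover,
\begin{equation}\label{faith}
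\{Q,Q\}=0\quad\Longrightarrow\quad Q=0\,,
\end{equation}
since a null vector of a semi-definite form lies in its kernel. We write the remaining supercharges as $Q(\epsilon)$, with $\epsilon$ in a real vector space $V$ of dimension $N$, and define matrices $\gamma_a$ by $[P_a,Q(\epsilon)]=\frac1{2R}Q(\gamma_a\epsilon)$.

The generators $RP_1,RP_2,J_{12}$ span an $\mathfrak{sl}(2,\mathbb R)$. Over $\mathbb C$, $RP_1$ is conjugate to $iJ_{12}$. It is therefore diagonalizable on $V$, with eigenvalues in $\mathbb Z+\frac12$. On $W\oplus\mathbb RZ$ it has the eigenvectors $H\pm K_1/R$ with eigenvalues $\pm1$, and $K_2,\dots,K_d,Z$ with eigenvalue $0$. If $Q$ has eigenvalue $q$, then $\{Q,Q\}$ has eigenvalue $2q$, and it is non-zero by \eqref{faith}. Hence $q=\pm\frac12$. This means that $V=V_+\oplus V_-$, with $\gamma_1=\pm1$ on $V_\pm$.

Denote by $\epsilon\cdot\eta$ the coefficient of $H$ in $\{Q(\epsilon),Q(\eta)\}$. Comparing eigenvalues of $RP_1$, we find
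\begin{equation}\label{weights}
\begin{aligned}
\{Q(\epsilon),Q(\eta)\}&=(\epsilon\cdot\eta)\,(H\pm K_1/R) &&\text{for }\epsilon,\eta\in V_\pm\,,\\
\{Q(\epsilon),Q(\eta)\}&\in\mathrm{span}(K_2,\dots,K_d,Z) &&\text{for }\epsilon\in V_+\,,\ \eta\in V_-\,.
\end{aligned}
\end{equation}
By the second line, $V_+$ and $V_-$ are orthogonal. By the first line, \eqref{pos} and \eqref{faith}, the product is positive definite on each of them. So $V$ is Euclidean and $\gamma_1$ is symmetric. Equation \eqref{weights} also shows that the coefficient of $K_1$ is $\epsilon\cdot\gamma_1\eta/R$. It shows as well that the coefficient of $Z$ is $\epsilon\cdot\cZ\eta$, where $\cZ$ is a symmetric matrix that exchanges $V_+$ and $V_-$.

The same reasoning applies to $u^aP_a$ for any unit vector $u$. Thus $(u^a\gamma_a)^2=1$, which is the Clifford relation, and $\cZ$ anticommutes with every $\gamma_a$. The action of the rotations follows from $J_{ab}=R^2[P_a,P_b]$. We arrive at the following classification.

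\medskip\noindent
\emph{Modulo an ideal that acts trivially on the particle, an AdS Carroll superalgebra with a ghost-free massive superparticle is given by \eqref{bos} and}
\begin{equation}\label{ads}
\begin{gathered}
{}[P_a,Q(\epsilon)]=\frac1{2R}Q(\gamma_a\epsilon)\,,\qquad[J_{ab},Q(\epsilon)]=Q(\sigma_{ab}\epsilon)\,,\qquad\sigma_{ab}=\tfrac14[\gamma_a,\gamma_b]\,,\\
\{Q(\epsilon),Q(\eta)\}=(\epsilon\cdot\eta)\,H+\frac1R(\epsilon\cdot\gamma_a\eta)\,K_a+(\epsilon\cdot\cZ\eta)\,Z\,,
\end{gathered}
\end{equation}
\emph{where $\gamma_a$ and $\cZ$ are real symmetric matrices obeying}
\begin{equation}\label{cliff}
\{\gamma_a,\gamma_b\}=2\delta_{ab}\,,\qquad\{\gamma_a,\cZ\}=0\,,\qquad -1\leq\cZ\leq1\,.
\end{equation}

\noindent
If no central charge is left we set $\cZ=0$. The last condition in \eqref{cliff} is the BPS bound. Indeed, with \eqref{rest} the form $B_\mu$ is given by the matrix
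\begin{equation}\label{B}
B=M(1+\cZ)\,,
\end{equation}
and the spectrum of $\cZ$ is symmetric about zero because $\gamma_1\cZ\gamma_1=-\cZ$. For the same reason
\begin{equation}\label{k}
k\equiv\dim\ker B\leq N/2\,,\qquad n\equiv\mathrm{rank}\,B=N-k\,.
\end{equation}

Conversely, any solution of \eqref{cliff} defines a superalgebra with a ghost-free massive superparticle. The Jacobi identities with three supercharges hold because $H,K_a,Z$ commute with $Q$. The others express the covariance of \eqref{ads} under $\mathfrak l$. It is enough to check this for $P_b$, since the $P_b$ generate $\mathfrak l$. Both $[P_b,\{Q(\epsilon),Q(\eta)\}]$ and $\frac1{2R}\{Q(\gamma_b\epsilon),Q(\eta)\}+\frac1{2R}\{Q(\epsilon),Q(\gamma_b\eta)\}$ equal
\begin{equation}
\frac1R(\epsilon\cdot\gamma_b\eta)\,H+\frac1{R^2}(\epsilon\cdot\eta)\,K_b\,.
\end{equation}
The algebras \eqref{ads} are the Poincar\'e superalgebras with a central charge, with $(H,K_a)$ in the role of the momenta. They exist in every dimension, whether or not there is an AdS superalgebra from which they could be contracted.

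\section{The Massive Carroll Superparticle}

We treat \eqref{flat} and \eqref{ads} together. In the flat case one sets $1/R=0$, $\cZ=0$ and $N=n$, and $\sigma_{ab}$ is arbitrary.

\subsection{Superparticle Action and Kappa Symmetry}\label{normal}

The essential step is to put the spatial translations on the left of the group element:
\begin{equation}\label{coset}
g=e^{x^aP_a}\,e^{y}\,r\,,\qquad y=uH+sZ+v^aK_a+Q(\theta)\,,
\end{equation}
where $r$ is a rotation. These coordinates are global. Indeed, the $y$ span a two-step nilpotent ideal, and $e^{x^aP_a}r$ is the polar decomposition of the group generated by $\mathfrak l$. The first factor has the Maurer--Cartan form
\begin{equation}
e^{-x\cdot P}\frac d{d\tau}e^{x\cdot P}=\Big(e^a{}_cP_a+\tfrac12\omega^{ab}{}_cJ_{ab}\Big)\dot x^c\,,\qquad
e^a{}_c=\frac{x^ax_c}{x^2}+\frac Rx\sinh\frac xR\,\Big(\delta^a_c-\frac{x^ax_c}{x^2}\Big)\,,
\end{equation}
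with $x=|\vec x|$. The matrix $e^a{}_c$ is smooth and invertible for all $\vec x$. We do not need the form of $\omega^{ab}{}_c(\vec x)$. For the second factor the expansions terminate:
\begin{equation}
e^{-y}\frac d{d\tau}e^y=\dot y-\tfrac12[Q(\theta),Q(\dot\theta)]\,,\qquad
\Ad_{e^{-y}}Y=Y+[Y,y]+\tfrac12[[Y,y],y]\quad(Y\in\mathfrak l)\,.
\end{equation}

The rotated functional $\mu_r=\mu\circ\Ad_{r^{-1}}$ still satisfies \eqref{rest} and \eqref{B}. Its spin is $\Sigma_{ab}(r)=\mu_r(J_{ab})$. We obtain
\begin{equation}
\mu_r(\Ad_{e^{-y}}P_a)=Mv_a+\frac1{4R}B(\gamma_a\theta,\theta)\,,\qquad
\mu_r(\Ad_{e^{-y}}J_{ab})=\Sigma_{ab}+\tfrac12B(\sigma_{ab}\theta,\theta)\,.
\end{equation}
Collecting the terms, the Lagrangian is
\begin{equation}\label{L1}
\mu(g^{-1}\dot g)=M(\dot u+\dot s)-\tfrac12B(\theta,\dot\theta)+p_c\dot x^c+\mu(r^{-1}\dot r)\,,
\end{equation}
where
\begin{equation}\label{p}
p_c=e^a{}_c\Big(Mv_a+\frac1{4R}B(\gamma_a\theta,\theta)\Big)+\tfrac12\omega^{ab}{}_c\Big(\Sigma_{ab}+\tfrac12B(\sigma_{ab}\theta,\theta)\Big)\,.
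\end{equation}
This relation is affine in $v_a$, with an everywhere invertible coefficient. We can therefore use $p_a$ instead of $v_a$ as an independent variable. Setting $T=u+s$ and $\psi=B^{1/2}\theta$, which has $n$ components, we reach our main result.

\medskip\noindent
\emph{Every ghost-free massive superparticle, flat or AdS, is mapped by a globally invertible change of variables to}
\begin{equation}\label{L}
L=M\dot T+p_a\dot x^a-\tfrac12\,\psi^i\dot\psi^i+\mu(r^{-1}\dot r)\,,\qquad i=1,\dots,n=\mathrm{rank}\,B_\mu\,,
\end{equation}
\emph{together with pure gauge variables that do not appear in $L$.}
\medskip

The last term describes a free spin, decoupled from everything else. The equations of motion include
\begin{equation}\label{eom}
\dot x^a=\dot p_a=\dot\psi^i=0\,,
\end{equation}
so that no massive superparticle moves. The components of $\theta$ along $\ker B$ are absent from \eqref{L}. Their local shifts, with $\delta v_a$ fixed by $\delta p_a=0$ in \eqref{p}, are the kappa-symmetries. There are no others, because \eqref{eom} determines $\psi$. In terms of the original algebra, the number of kappa-symmetries is thus $\dim\fs_1-n$.

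The mass can be absorbed in $T$. The number $n$ cannot be changed by a redefinition, since it is the odd dimension of the space of solutions modulo gauge transformations. Hence \emph{two spinless massive superparticles in the same dimension are equivalent if and only if they have the same $n$.}

\subsection{The Super Killing Equations}\label{killing}

We take the spin to vanish. The symmetries below are also present for non-zero spin, since the spin decouples. For an arbitrary variation, define
\begin{equation}\label{F}
F=M\delta T+p_a\delta x^a-\tfrac12\psi^i\delta\psi^i\,.
\end{equation}
The variation of \eqref{L} is then
\begin{equation}
\delta L=\dot F+\delta p_a\,\dot x^a-\dot p_a\,\delta x^a+\dot\psi^i\delta\psi^i\,.
\end{equation}
Let the variations be functions of $(T,x,p,\psi)$. Expanding $\dot F$, we see that $\delta L=0$ is equivalent to
\begin{equation}\label{kill}
\frac{\partial F}{\partial T}=0\,,\qquad\delta x^a=\frac{\partial F}{\partial p_a}\,,\qquad\delta p_a=-\frac{\partial F}{\partial x^a}\,,\qquad\delta\psi^i=-\frac{\partial F}{\partial\psi^i}\,,
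\end{equation}
where the fermionic derivative acts from the left. Any function $F(x,p,\psi)$ gives a solution, with $\delta T$ determined by \eqref{F}. As usual, odd generators are multiplied by an odd parameter. The function $F$ is the Noether charge, and the transformations close according to the graded Poisson bracket.

Allowing total derivatives, or transformations that depend on $\tau$ and on the derivatives of the fields, gives no further charges. By \eqref{eom}, a local conserved quantity is on shell a function of $x,p,\psi,\tau$, and of $T$ and its derivatives. Since $T(\tau)$ is arbitrary, it can only be conserved if it depends on $x,p,\psi$ alone. Thus:

\medskip\noindent
\emph{For any $R$, the conserved charges of a spinless massive superparticle form the Poisson superalgebra of all smooth functions on $\mathbb R^{2d|n}$.}
\medskip

The point symmetries are those for which $\delta T$, $\delta x$ and $\delta\psi$ do not depend on $p$. From $\delta x$ we learn that $F$ is affine in $p$, and from $\delta\psi$ that the coefficient of $p$ does not depend on $\psi$. The general point symmetry is therefore $F=\xi^a(x)p_a+f(x,\psi)$, that is,
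\begin{equation}\label{point}
\delta x^a=\xi^a(x)\,,\qquad\delta\psi^i=-\frac{\partial f}{\partial\psi^i}\,,\qquad M\delta T=f-\tfrac12\psi^i\frac{\partial f}{\partial\psi^i}\,,
\end{equation}
with $\xi^a$ and $f$ arbitrary. Among these, the charges
\begin{equation}\label{lif}
M\,,\qquad p_a\,,\qquad Mx^a\,,\qquad\psi^i\,,\qquad x^ap_a\,,
\end{equation}
together with the rotations, generate the flat Carroll superalgebra \eqref{flat} extended by a dilatation. This dilatation leaves $T$ and $\psi$ inert, so it has $z=0$. The full algebra is larger than \eqref{point}. For example, the quadratic charges form $\mathfrak{osp}(n|2d)$, which contains transformations that mix $x^a$ with $p_a$.

\subsection{The BPS Condition and the Flat Limit}\label{bps}

Following \cite{BGP}, we call a superparticle BPS if some supercharge of $\fs$ is linearly realized and acts non-trivially. That is, it leaves a bosonic solution invariant up to a gauge transformation, but its Noether charge does not vanish identically. The bosonic group acts transitively on the bosonic solutions modulo gauge transformations. It is therefore enough to consider the solution $x=p=\psi=0$.

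The Noether charge of $Q(\epsilon)$ is $F_\epsilon=\mu(\Ad_{g^{-1}}Q(\epsilon))$. Using \eqref{coset} we find, for any spin,
\begin{equation}\label{susy}
F_\epsilon=B\big(e^{-x^a\gamma_a/2R}\epsilon\,,\theta\big)\,,\qquad
\delta\psi=B^{1/2}\Big(\cosh\frac x{2R}-\frac{x^a\gamma_a}x\sinh\frac x{2R}\Big)\epsilon\,.
\end{equation}
The unbroken supersymmetries are thus those with $\epsilon\in\ker B$. In the flat case, $\ker B_\mu=\fn$ lies in the ideal $I$ of section \ref{flatalg}, and all these charges vanish identically.

In the AdS case, $\epsilon\in\ker B$ means $\cZ\epsilon=-\epsilon$. Then $\cZ\gamma_a\epsilon=\gamma_a\epsilon$, so $B$ equals $2M$ on $\gamma_a\epsilon$, and
\begin{equation}\label{linear}
\delta\psi=-\sqrt{2M}\,\sinh\frac x{2R}\;\frac{x^a\gamma_a}x\,\epsilon\,.
\end{equation}
This is non-zero for every $\epsilon\neq0$ and $x\neq0$. By \eqref{ads}, the unbroken supercharges close on $H-Z$, whose Noether charge is $M(\cosh\frac xR-1)$. We have shown:

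\medskip\noindent
\emph{A ghost-free massive superparticle in flat Carroll superspace is never BPS. In AdS Carroll superspace it is BPS if and only if the bound in \eqref{cliff} is saturated. It then preserves $k\leq N/2$ supersymmetries, all of which act non-trivially.}
\medskip

The value $k=N/2$ occurs in every dimension. Given real symmetric Clifford matrices $\gamma'_a$, take $\gamma_a=\gamma'_a\otimes\sigma_1$ and $\cZ=1\otimes\sigma_3$, with $\sigma_1,\sigma_3$ the Pauli matrices.

Equation \eqref{linear} shows what happens as $R\to\infty$. The unbroken charges are of order $1/R$. The rescaled charges $RF_\epsilon$ survive as symmetries of the flat particle, but they close on $\frac12Mx^2$, which is not a generator of the flat Carroll algebra. There is hence no conflict with the equivalence \eqref{L}: being BPS refers to a finite-dimensional subalgebra of the symmetries, and this subalgebra depends on $R$. The hidden supersymmetries of relativistic superparticles \cite{MRT} are a similar phenomenon.

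\subsection{The $\mathcal N=1$ and $\mathcal N=2$ Models}

We now apply these results to the models of \cite{BGP}. In the variables of that paper, the $\mathcal N=1$ AdS action reads
\begin{equation}
S=M\int d\tau\Big(\dot t\cosh\frac xR+\tfrac12v_ae^a{}_b\dot x^b-\tfrac12\bar\theta\gamma^0\dot\theta+c_b\dot x^b\Big)\,,
\end{equation}
where $c_b(x,\theta)$ is a fermion bilinear that comes from the spin connection. The redefinition
\begin{equation}
T=t\cosh\frac xR\,,\qquad p_b=M\Big(\tfrac12v_ae^a{}_b+c_b-\frac{t\,x_b}{Rx}\sinh\frac xR\Big)
\end{equation}
turns the Lagrangian into $M\dot T+p_a\dot x^a-\frac M2\bar\theta\gamma^0\dot\theta$, which is their flat model. The dilatation in \eqref{lif} becomes
\begin{equation}\label{dil}
\delta x^a=x^a\,,\qquad\delta t=-t\,\frac xR\tanh\frac xR\,,\qquad\delta\theta=0\,.
\end{equation}
It satisfies the Killing equation $\partial_t\xi^0=-\frac1{xR}x_a\xi^a\tanh\frac xR$ of \cite{BGP}, where $\xi^0=\delta t$. It was not identified there because dilatations were sought in the form $\delta t=zt$. Note that the translations with which \eqref{dil} closes are generated by $p_a$, and not by the AdS generators $P_a$.

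The three-dimensional flat $\mathcal N=2$ model and the $(2,0)$ AdS model have $\mu(H)=a$ and $\mu(Z)=b$ in the normalization of \cite{BGP}, and we take $a>0$. The eigenvalues of $B$ are proportional to $a\pm2b$, so these models are ghost-free for $|2b|\leq a$. The $(1,1)$ model has $N=4$ and $\cZ=0$. For $d=2$ the Clifford algebra has a single irreducible real module, so the $(1,1)$ model is the member $b=0$ of the $(2,0)$ family.

For $|2b|<a$ all three models have $n=4$ and are equivalent. For $|2b|=a$ the flat and $(2,0)$ models have $n=2$ and are equivalent to the $\mathcal N=1$ model. The $(2,0)$ model is then half-BPS. In this special case, \eqref{linear} corresponds to the residual $\epsilon_+$ transformation in appendix C of \cite{BGP}.

\section{The Zero-Energy Carroll Superparticle}

The flat results above rely on $\mu(H)\neq0$. We now consider the flat case with $\mu(H)=0$.

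Suppose first that there are no central charges and that $d\geq3$. The only rotation-invariant generator is then $H$, so the average of any $\nu\in\mathcal O$ over the rotations is zero. By \eqref{pos}, $\nu(\{Q,Q\})$ is a non-negative continuous function on $\mathcal O$ with zero average, and hence it vanishes. So $\mu$ vanishes on the ideal $\{\fs_1,\fs_1\}\oplus\fs_1$, and the action contains no fermions.

A central charge changes this. Let $\gamma_a$ be real symmetric Clifford matrices, and take two sets of supercharges $Q(\epsilon)$, $Q'(\epsilon)$, both rotating with $\sigma_{ab}=\frac14[\gamma_a,\gamma_b]$. Their other non-zero brackets are
\begin{equation}\label{mag}
\begin{gathered}
\{Q(\epsilon),Q(\eta)\}=(\epsilon\cdot\gamma_a\eta)\,P_a+(\epsilon\cdot\eta)\,Z\,,\qquad\{Q(\epsilon),Q'(\eta)\}=(\epsilon\cdot\eta)\,H\,,\\
[K_a,Q(\epsilon)]=-\tfrac12Q'(\gamma_a\epsilon)\,.
\end{gathered}
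\end{equation}
Rotational covariance is manifest. The only other non-trivial Jacobi identity involves $K_b$, $Q(\epsilon)$ and $Q(\eta)$, and both of its sides equal $-(\epsilon\cdot\gamma_b\eta)H$. Without $Z$, this is the type of magnetic algebra considered in \cite{ZC,Zorba,Bulunur}.

Choose $\mu(P_1)=\mu(Z)=m>0$, with all other components zero. Then $B_\mu$ equals $m(1+\gamma_1)\geq0$ on the $Q$, and the $Q'$ lie in its kernel. The particle is therefore ghost-free. The generators $H,K_a,Q'$ span an ideal on which $\mu$ vanishes. In the quotient we take $g=e^{x^aP_a+sZ}e^{Q(\theta)}r$ and obtain
\begin{equation}\label{tach}
L=p_a\dot x^a+m\dot s-\tfrac12\,\theta\cdot(m+p_a\gamma_a)\dot\theta\,,\qquad p_a=\mu(\Ad_{r^{-1}}P_a)\,.
\end{equation}
The vector $p_a$ ranges over the sphere $|\vec p\,|=m$, so that $(m+p_a\gamma_a)(m-p_b\gamma_b)=0$. It follows that $L$ has the kappa-symmetry
\begin{equation}
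\delta\theta=(m-p_a\gamma_a)\kappa(\tau)\,,\qquad\delta x^a=\tfrac12\,\theta\cdot\gamma_a\delta\theta\,,\qquad\delta s=\tfrac12\,\theta\cdot\delta\theta\,.
\end{equation}
Varying $x^a$ gives $\dot p_a=0$, and varying $p_a$ gives $\dot x^a-\frac12\theta\cdot\gamma_a\dot\theta\propto p_a$. The bosonic solutions thus move along straight lines.

The supercharges are $F_\epsilon=\epsilon\cdot(m+p_a\gamma_a)\theta$. A solution with momentum $\vec p$ preserves those with $(m+p_a\gamma_a)\epsilon=0$, which are half of the $Q$. These charges do not vanish for other directions of $\vec p$. Hence \emph{in every $D\geq3$ there is a flat Carroll superparticle of zero energy that is ghost-free, moves and is half-BPS.}

Since the boosts act trivially, \eqref{tach} may also be viewed as the massless superparticle of \cite{BS} with its energy frozen to $m$. The example shows that the assumption of non-zero energy in sections 2 and 3 cannot be dropped.

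\section{Coupling to Gauge Fields}

We return to the spinless massive superparticle and place it in a general superspace of dimension $(D|N)$. Let $(E^0,E^a,E^\alpha)$ be the supervielbein and $(E_0,E_a,E_\alpha)$ the dual frame. Minimal coupling gives
\begin{equation}\label{curved}
S=\int\big(\Theta+Mv_aE^a\big)^*\,,\qquad\Theta=ME^0+A\,,
\end{equation}
where $A$ is the combination of central charge gauge fields to which the particle couples. Let $\mathcal D$ be the distribution spanned by $E_0$ and $E_\alpha$, and let $\mathcal F$ be the restriction of $d\Theta$ to $\mathcal D$. We denote the torsion by $\mathcal T$, so that $\mathcal T^a_{\alpha\beta}$ and $\mathcal T^0_{\alpha\beta}$ are the odd-odd components of $dE^a$ and $dE^0$. The body of a superfield is its part without Grassmann variables. We assume the following in a neighbourhood of a given point.
\begin{enumerate}
\item[(i)] $\mathcal T^a_{\alpha\beta}=0$, and the body of $\mathcal T^0_{\alpha\beta}$ is non-zero.
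\item[(ii)] The body of $\mathcal F_{\alpha\beta}$ is semi-definite of rank $n$, with the ghost-free sign, and the kernel of $\mathcal F$ is a subbundle $\mathcal K\subset\mathcal D$ of rank $(1|N-n)$.
\end{enumerate}
The constraint (i) holds in the superspaces of section 2. Its first part is also natural for the particle. The fermionic kinetic matrix of \eqref{curved} is $\mathcal F_{\alpha\beta}+Mv_a\mathcal T^a_{\alpha\beta}$, and its body is semi-definite for all $v_a$ only if the body of $\mathcal T^a_{\alpha\beta}$ vanishes.

The condition on $\mathcal K$ says that each fermion without a kinetic term comes with a kappa-symmetry. It is automatic for $n=N$. In that case there is a unique vector field $E_0+\lambda^\alpha E_\alpha$ that is $\mathcal F$-orthogonal to all the $E_\alpha$, and it is orthogonal to itself by antisymmetry.

We first show that $\mathcal D$ is integrable. By (i), $\{E_\alpha,E_\beta\}\in\mathcal D$. Also by (i), there is a constant linear combination $\nabla$ of the $E_\alpha$ such that $U=\{\nabla,\nabla\}$ has an invertible component along $E_0$. Then $(U,E_\alpha)$ is a frame of $\mathcal D$. The Jacobi identity gives $[\nabla,U]=0$, so the bracket with $\nabla$ preserves $\mathcal D$. The same is then true for $U=2\nabla^2$. All brackets of the frame thus lie in $\mathcal D$.

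We now use the Frobenius theorem for supermanifolds: a subbundle closed under the bracket is locally spanned by coordinate vector fields \cite{DM}. It provides $d$ even coordinates $x^a$ that are constant along $\mathcal D$. Hence $E^a=e^a{}_b\,dx^b$, with an invertible matrix of superfields $e^a{}_b$.

On the leaves $x=\text{const}$ the form $\mathcal F$ is closed, so its kernel $\mathcal K$ is closed under the bracket as well. Applying the Frobenius theorem again, the functions that are constant along $\mathcal K$ are the functions of the $x^a$ and of $n$ odd coordinates $\psi^i$. Since $\mathcal F$ is closed and annihilated by $\mathcal K$, it can be written in terms of $x$, $\psi$ and $d\psi$ only. In appendix A we show that the $\psi^i$ can be chosen such that $\mathcal F=d(-\frac12\psi^id\psi^i)$ on each leaf. The Poincar\'e lemma along the leaves then gives
\begin{equation}
\Theta=M\,dT-\tfrac12\psi^id\psi^i+c_b\,dx^b
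\end{equation}
for some superfields $T$ and $c_b$. If $\Theta(E_0)$ is invertible, which can be arranged by a gauge transformation of $A$, then $T$ is a good coordinate. Finally, we set $p_b=Mv_ae^a{}_b+c_b$. The conclusion is:

\medskip\noindent
\emph{In any background that satisfies (i) and (ii), a local change of the superspace coordinates and an affine redefinition of $v_a$ map \eqref{curved} to the free flat superparticle \eqref{intro}.}
\medskip

The superparticle therefore has, locally, all the symmetries of section \ref{killing}. It was anticipated in \cite{BGP} that gauge fields would make its dynamics non-trivial. In the bosonic case, the motion found in \cite{BGL} is along the integral curves of the Carroll vector field. The same happens here, and in the coordinates just constructed this motion only changes $T$ and pure gauge variables.

\section{Discussion and Outlook}

We have shown that the absence of ghosts is enough to classify the massive Carroll superparticles. Up to spin, they are all described by the Lagrangian \eqref{intro}, whose only invariant in a given dimension is the number of physical fermions. This explains why the flat $\mathcal N=2$ superparticle of \cite{BGP} reduces to the $\mathcal N=1$ one, and it extends that reduction to all dimensions, all algebras and the AdS case. What the AdS radius does determine is how the Carroll superalgebra sits inside the Poisson superalgebra of conserved charges. This embedding decides whether the particle is BPS.

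Our classification concerns finite-dimensional algebras with bosonic part $\fc\oplus\fz$. It does not cover the exotic central extensions of the three-dimensional Carroll algebra, or anticommutators that contain non-central internal or conformal generators. At zero energy we have given a no-go result and an example, but not a classification.

The result of section 5 is local and refers to minimal coupling. Non-trivial dynamics for a massive superparticle must come from elsewhere, for instance from interactions between particles, as in the bosonic two-body model of \cite{BGL}. It would also be interesting to formulate the Carroll supergravities of \cite{Henneaux} in superspace and to see whether they obey the constraint (i).

Finally, the statement on unitary representations in section \ref{flatalg} applies to field theories too. A theory with magnetic Carroll supersymmetry and a positive-definite inner product must have $\hat H=0$ on its whole state space. The superparticle of section 4 shows that, with a central charge, such a sector can still carry non-trivial supersymmetry. Its second quantization seems worth studying.

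\appendix
\section{The Normal Form of the Fermionic Kinetic Term}

We need the odd Darboux theorem \cite{Kostant} with parameters, and we include its short proof. Let $\mathcal F$ be a closed even two-form in $n$ odd variables $\psi^i$, depending smoothly on parameters $x^a$. The exterior derivative acts on $\psi$ only. Expand $\mathcal F=\sum_{j\geq2}\mathcal F_j$ in homogeneous parts, where $\psi$ and $d\psi$ both have degree one. Each $\mathcal F_j$ is closed, and $j\leq n+2$.

The coefficients of $\mathcal F_2$ form a symmetric matrix whose body is definite, by (ii). Using its square root, which is smooth in $x$, we make a linear change of $\psi$ such that $\mathcal F_2=d(-\frac12\psi^id\psi^i)$.

Let $\mathcal F_j$ be the lowest non-zero term with $j>2$, and let $\mathcal E=\psi^i\partial/\partial\psi^i$. Cartan's formula gives $j\mathcal F_j=d\,\iota_{\mathcal E}\mathcal F_j$. Since $\mathcal F_2$ is non-degenerate, there is an even vector field $Y$, with components of degree $j-1$, such that $\iota_Y\mathcal F_2=-\frac1j\iota_{\mathcal E}\mathcal F_j$. The invertible substitution $\psi^i\to\psi^i+Y^i(x,\psi)$ changes $\mathcal F$ by $d\,\iota_Y\mathcal F_2=-\mathcal F_j$, plus terms of degree at least $2j-2>j$. After at most $n$ such steps, only $\mathcal F_2$ is left.

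\begin{thebibliography}{99}
\small
\bibitem{LL} J.-M. L\'evy-Leblond, ``Une nouvelle limite non-relativiste du groupe de Poincar\'e,'' Ann. Inst. H. Poincar\'e A {\bf 3} (1965) 1.
\bibitem{BLL} H. Bacry and J.-M. L\'evy-Leblond, ``Possible kinematics,'' J. Math. Phys. {\bf 9} (1968) 1605.
\bibitem{DGHZ} C. Duval, G. W. Gibbons, P. A. Horvathy and P. M. Zhang, ``Carroll versus Newton and Galilei: two dual non-Einsteinian concepts of time,'' Class. Quant. Grav. {\bf 31} (2014) 085016.
\bibitem{BGL} E. Bergshoeff, J. Gomis and G. Longhi, ``Dynamics of Carroll particles,'' Class. Quant. Grav. {\bf 31} (2014) 205009, arXiv:1405.2264.
\bibitem{FPP} J. Figueroa-O'Farrill, A. P\'erez and S. Prohazka, ``Carroll/fracton particles and their correspondence,'' JHEP {\bf 06} (2023) 207, arXiv:2305.06730.
\bibitem{deBoer} J. de Boer, J. Hartong, N. A. Obers, W. Sybesma and S. Vandoren, ``Carroll symmetry, dark energy and inflation,'' Front. Phys. {\bf 10} (2022) 810405, arXiv:2110.02319.
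\bibitem{BGP} E. Bergshoeff, J. Gomis and L. Parra, ``The symmetries of the Carroll superparticle,'' J. Phys. A {\bf 49} (2016) 185402, arXiv:1503.06083.
\bibitem{FG} J. Figueroa-O'Farrill and R. Grassie, ``Kinematical superspaces,'' arXiv:1908.11278.
\bibitem{ZC} Y.-f. Zheng and B. Chen, ``Structure of Carrollian (conformal) superalgebra,'' JHEP {\bf 08} (2025) 111, arXiv:2503.22160.
\bibitem{Zorba} U. Zorba, I. Bulunur, O. Kasikci, M. Ozkan, Y. Pang and M. S. Zog, ``Supersymmetric Carroll Galileons in three dimensions,'' Phys. Rev. D {\bf 111} (2025) 085008, arXiv:2409.15428.
\bibitem{Bulunur} I. Bulunur, O. Ergec, O. Kasikci, M. Ozkan and M. S. Zog, ``A twisted origin for magnetic Carroll supersymmetry,'' arXiv:2603.28269.
\bibitem{Ravera} L. Ravera, ``AdS Carroll Chern-Simons supergravity in 2+1 dimensions and its flat limit,'' arXiv:1905.00766.
\bibitem{Henneaux} M. Henneaux, ``Carroll supergravities,'' arXiv:2607.08329.
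\bibitem{HLS} R. Haag, J. T. \L opusza\'nski and M. Sohnius, ``All possible generators of supersymmetries of the S-matrix,'' Nucl. Phys. B {\bf 88} (1975) 257.
\bibitem{Casalbuoni} R. Casalbuoni, ``The classical mechanics for Bose-Fermi systems,'' Nuovo Cim. A {\bf 33} (1976) 389.
\bibitem{BS} L. Brink and J. H. Schwarz, ``Quantum superspace,'' Phys. Lett. B {\bf 100} (1981) 310.
\bibitem{AL} J. A. de Azc\'arraga and J. Lukierski, ``Supersymmetric particles with internal symmetries and central charges,'' Phys. Lett. B {\bf 113} (1982) 170.
\bibitem{NW} T. D. Newton and E. P. Wigner, ``Localized states for elementary systems,'' Rev. Mod. Phys. {\bf 21} (1949) 400.
\bibitem{HNPS} E. Have, K. Nguyen, S. Prohazka and J. Salzer, ``Massive carrollian fields at timelike infinity,'' arXiv:2402.05190.
\bibitem{NS} K.-H. Neeb and H. Salmasian, ``Lie supergroups, unitary representations, and invariant cones,'' in \emph{Supersymmetry in Mathematics and Physics}, Lecture Notes in Math. {\bf 2027}, Springer (2011).
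\bibitem{Bourbaki} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 1--3}, Springer (1989).
\bibitem{MRT} L. Mezincescu, A. J. Routh and P. K. Townsend, ``All superparticles are BPS,'' arXiv:1401.5116.
\bibitem{DM} P. Deligne and J. W. Morgan, ``Notes on supersymmetry (following Joseph Bernstein),'' in \emph{Quantum Fields and Strings: A Course for Mathematicians}, Vol. 1, AMS (1999).
\bibitem{Kostant} B. Kostant, ``Graded manifolds, graded Lie theory, and prequantization,'' Lecture Notes in Math. {\bf 570} (1977) 177.
\end{thebibliography}

\end{document}
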